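\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Improved Approximation and Adaptivity Gaps for Stochastic $k$-TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic $k$-TSP, a tour of minimum expected length must collect reward $k$ from vertices with independent random rewards. The adaptivity gap was known to lie between $e$ and an unspecified constant. We give a non-adaptive $70$-approximation algorithm and show that the gap lies between $4.39$ and $40$. For stochastic knapsack cover, the case of a star metric, we place the gap between $4$ and $3+2\sqrt2<5.83$. We also identify a class of instances, with arbitrary item distributions, whose gap is exactly $4$.
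\end{abstract}

\section{Introduction}
An instance of \emph{stochastic $k$-TSP} consists of a metric $(V,d)$ on $n$ vertices, a depot $r$, a target $k$, and independent rewards $R_v\in\{0,\ldots,k\}$ with explicitly given distributions. A policy starts at $r$ and learns $R_v$ on visiting $v$. It returns to $r$ once it has collected reward at least $k$ or has visited every vertex. Its cost is the expected length of this tour. On a star centered at $r$ the problem is called \emph{stochastic knapsack cover}: the leaves are items with additive costs, and the depot is an item of cost zero.

An \emph{adaptive} policy may use the rewards seen so far to choose its next vertex. A \emph{non-adaptive} policy follows a list fixed in advance and uses the rewards only to decide when to stop. The \emph{adaptivity gap}~\cite{DGV08} is the supremum, over all instances, of the best non-adaptive cost divided by the best adaptive cost. All approximation ratios below are relative to the best adaptive policy.

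Ene, Nagarajan and Saket~\cite{ENS17} introduced the problem. They gave an adaptive $O(\log k)$-approximation, a non-adaptive $O(\log^2k)$-approximation, and a lower bound of $e$ on the gap that already holds for knapsack cover. Jiang, Li, Liu and Singla~\cite{JLLS20} then obtained a non-adaptive $O(1)$-approximation. Their theorem leaves the constant unspecified; it comes from concentration bounds for repeated calls to a bicriteria orienteering algorithm. For knapsack cover there is an adaptive $2$-approximation~\cite{DHK16}, and Ghuge, Gupta and Nagarajan~\cite{GGN21} gave a simpler non-adaptive $O(1)$-approximation that works for all targets at once. To our knowledge, $e$ has remained the best lower bound for both problems.

We prove the following results.

\begin{theorem}\label{thm:tsp}
Stochastic $k$-TSP has a randomized non-adaptive $70$-approximation algorithm. Its adaptivity gap is at most $40$ and at least $1/(3-4\ln2)>4.39$.
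\end{theorem}

\begin{theorem}\label{thm:kc}
Stochastic knapsack cover has a randomized non-adaptive $(3+2\sqrt2)$-approximation algorithm. Its adaptivity gap is at most $3+2\sqrt2$ and at least $4$.
\end{theorem}

Call a knapsack cover instance \emph{monotone} if the total reward is always at least $k$ and the demand $X=k-R_r$ left after the depot satisfies $\Pr[X=1]\ge\Pr[X=2]\ge\cdots$. The items are otherwise arbitrary.

\begin{theorem}\label{thm:mono}
The adaptivity gap of monotone instances is exactly $4$.
\end{theorem}

The upper bounds in Theorem~\ref{thm:tsp} use the geometric phases of~\cite{ENS17}. They also use two ideas from~\cite{JLLS20,GGN21}: searching for a critical reward scale, and comparing the reward that only the algorithm collects with the reward that only the optimum collects. The new ingredient is a change of measure that makes this comparison in one step, with no concentration inequality. The algorithm of Theorem~\ref{thm:kc} has no phases and is based on assigning each item a price per unit of reward.

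\section{Stochastic $k$-TSP Algorithm}
Fix a deterministic optimal adaptive policy. Let $A$ be the random set of vertices it visits and $C$ its tour length, so that $\OPT=\E[C]$. For $X\subseteq V$, let $c(X)$ be the length of a shortest tour through $X\cup\{r\}$. We write $R(X)=\sum_{v\in X}R_v$, and similarly for other vertex weights.

Our subroutine is prize-collecting TSP. A \emph{$\rho$-oracle} takes weights $w\ge0$ with $w_r=0$ and returns a tour from $r$, with length $\ell$ and set of other vertices $Q$, such that
$$w(Q)-\ell/\rho\ \ge\ w(X)-c(X)\qquad\text{for all }X\subseteq V.$$
Exhaustive search is a $1$-oracle. The Goemans--Williamson algorithm~\cite{GW95} is a polynomial-time $2$-oracle; see~\cite{CRW04} and~\cite[inequality (1)]{G09}. By shortcutting, we assume that all vertices of $Q$ have positive weight.

The procedure $\textsc{Grow}(w,\lambda)$ starts with $S=\emptyset$ and repeatedly calls the oracle with weights $\lambda w$ outside $S$ and zero on $S$. If the answer satisfies $\lambda w(Q)>\ell/\rho$, it adds $Q$ to $S$; otherwise it stops. It returns $S$, the concatenation of the accepted tours, and the number $m$ for which this concatenation has length $\rho\lambda m$. It makes at most $n$ calls.

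Scale the metric so that all positive distances are at least one. Let $\rho\in\{1,2\}$, $\delta=10^{-4}$ and $\kappa=2.56\rho+0.8$. Fix a tour $\tau$ of all vertices with length at most $\rho\,c(V)$. Algorithm~\ref{alg:tsp} builds the list, and $P$ denotes the set of vertices listed so far. The random offset $U$ is a standard device from minimum latency problems~\cite{GK98}.

\begin{algorithm}[ht]
\caption{Non-adaptive stochastic $k$-TSP}\label{alg:tsp}
\begin{algorithmic}[1]
\STATE list the vertices at distance zero from $r$, and draw $U$ uniformly from $[0,1)$.
\FOR{phase $i=0,1,\ldots$}
\STATE set $\lambda=\lambda_i=\delta\,2^{i+U}$ and $b=0.8\lambda$.
\STATE if $\tau$ has length at most $\kappa\lambda$, append it and stop (this is the \emph{final} phase).
\STATE for $\theta\in[0,2]$, let $S_\theta,m_\theta$ denote the output of $\textsc{Grow}(w^\theta,\lambda)$, where
$$w^\theta_v=\begin{cases}-\ln\E[e^{-\theta R_v}]&\text{if }v\notin P\text{ and }d(r,v)\le b/2,\\0&\text{otherwise.}\end{cases}$$
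\IF{$m_2\le2$}
\STATE set $\theta=2$ and $S=S_2$.
\ELSE
\STATE by bisection (note $m_0=0$), find $\eta<\theta\le\eta+\delta/(nk)$ with $m_\eta\le2<m_\theta$.
\STATE if $m_\theta\le2.95$, set $S=S_\theta$.
\STATE otherwise let $\varphi=(2-m_\eta)/(m_\theta-m_\eta)$. Among the arcs that span a $\varphi$ fraction of the tour of $S_\theta$, take one with the largest $w^\theta$-weight outside $S_\eta$. Let $S$ consist of $S_\eta$ and the vertices of $S_\theta$ on this arc.
\ENDIF
\STATE append the tour of $S$ given by Lemma~\ref{lem:phase}, and set $P\gets P\cup S$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Fix $U$. Let $u_i$ be the probability that $R(P)<k$ after phase $i$, and let $u_{-1}$ be this probability before phase $0$. Define
$$h(z)=\begin{cases}0.22\cdot\max\{z-0.1,\,0\}&\text{if }z\le0.8,\\2.08&\text{if }z>0.8.\end{cases}$$
The analysis rests on the following recurrence.

\begin{lemma}\label{lem:main}
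Each phase $i$ appends a tour of length at most $\kappa\lambda_i$. If the phase is not final, then
$$u_i\ \le\ 0.15\,u_{i-1}+\E[h(C/\lambda_i)].$$
\end{lemma}

We first deduce the upper bounds in Theorem~\ref{thm:tsp}. We may assume $c(V)>0$, which gives $\OPT\ge2u_{-1}$. By the triangle inequality, the expected length of the algorithm's tour is at most $\kappa T$, where $T=\sum_i\lambda_iu_{i-1}$ and the sum is over all phases. Since $\lambda_0\le2\delta$, Lemma~\ref{lem:main} gives
$$T\ \le\ \delta\cdot\OPT+0.3\,T+2\sum_{i\ge0}\lambda_i\,\E[h(C/\lambda_i)].$$
For each value of $C$,
$$\E_U\Big[\sum_{i\ge0}\lambda_ih(C/\lambda_i)\Big]\ \le\ \frac1{\ln2}\int_0^\infty h(C/\lambda)\,d\lambda\ =\ \frac C{\ln2}\int_0^\infty\frac{h(z)}{z^2}\,dz.$$
The last integral is $0.22(\ln8-7/8)+2.6<2.865$. Hence $\E_U[T]\le11.81\cdot\OPT$. With $\rho=2$ we have $\kappa=5.92$, and the ratio is below $69.92$ in polynomial time. With $\rho=1$ we have $\kappa=3.36$, so the adaptivity gap is below $39.69$.

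\medskip
The proof of Lemma~\ref{lem:main} has two steps. Lemma~\ref{lem:phase} is deterministic: a short tour has little weight outside $S$, and $S$ compares well with every short tour. Lemma~\ref{lem:tilt} turns these two facts into a bound on the probability of missing the target.

\begin{lemma}\label{lem:phase}
In a non-final phase, we can compute a tour of $S$ with length at most $\kappa\lambda$. Moreover, with $w=w^\theta$, every $X\subseteq V$ satisfies
\begin{align}
w(X\setminus S)&\ \le\ c(X)/\lambda+\delta,\label{eq:out}\\
\theta+w(S)-w(X)&\ \ge\ 2-c(X)/\lambda-\delta.\label{eq:in}
\end{align}
\end{lemma}
\begin{proof}
For every $t\in[0,2]$ and $X\subseteq V$,
\begin{equation}\label{eq:grow}
w^t(X\setminus S_t)\le c(X)/\lambda\qquad\text{and}\qquad w^t(S_t)-m_t\ge w^t(X)-c(X)/\lambda.
\end{equation}
The first inequality is the oracle guarantee for the last, rejected, call of \textsc{Grow}. The second holds after the first call, whether or not that call is accepted, and later accepted calls only increase its left side.

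If $m_2\le2$, the lemma follows from~\eqref{eq:grow} and $\theta=2$. If $2<m_\theta\le2.95$, it follows from~\eqref{eq:grow} and $2.95\rho\le\kappa$.

The remaining case interpolates between two Lagrangian solutions, as in $k$-MST algorithms~\cite{G96,CRW04}. The derivative of $w^t_v$ in $t$ lies in $[0,k]$, so $w^\eta(X)\le w(X)\le w^\eta(X)+\delta$ for all $X$. As $S\supseteq S_\eta$, this and~\eqref{eq:grow} give~\eqref{eq:out}. A uniformly random arc contains each vertex of $S_\theta$ with probability at least $\varphi$. So the best arc, which can be taken to start at a vertex, gives
$$w(S)\ \ge\ w(S_\eta)+\varphi\,w(S_\theta\setminus S_\eta)\ \ge\ (1-\varphi)w(S_\eta)+\varphi\,w(S_\theta).$$
Now~\eqref{eq:in} follows from~\eqref{eq:grow} and $(1-\varphi)m_\eta+\varphi m_\theta=2$.

Joining the first and last vertices of the arc to $r$ costs at most $b$. Together with the tour of $S_\eta$, the length is at most
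$$\rho\lambda(m_\eta+\varphi m_\theta)+b=\rho\lambda(2+\varphi m_\eta)+b.$$
Finally, $\varphi m_\eta\le m_\eta(2-m_\eta)/(2.95-m_\eta)\le0.56$, because $x^2-2.56x+1.652$ has no real root.
\end{proof}

\begin{lemma}\label{lem:tilt}
Consider a non-final phase, let $P$ be the set listed before it, and condition on any values of the rewards in $P$. Then
$$\Pr[R(P\cup S)<k]\ \le\ \E[g(C/\lambda)],\qquad\text{where}\quad g(z)=\begin{cases}e^{z-2+\delta}&\text{if }z\le0.8,\\e^{0.8+\delta}&\text{if }z>0.8.\end{cases}$$
\end{lemma}
\begin{proof}
Halt the optimal policy just before the first move after which it could not return to $r$ within total length $b$. Let $B$ be the set it has visited. Then $c(B)\le b$, every vertex of $B$ is within distance $b/2$ of $r$, and $B=A$ whenever $C\le b$. Define
$$M=\prod_{v\in B\setminus(P\cup S)}e^{w_v-\theta R_v}.$$
Fix the rewards in $S$ as well, and reveal the factors in the order in which the policy visits them. Each new factor has conditional mean one, by the definition of $w_v$. So $M$ has mean one given the rewards in $P\cup S$. These rewards determine the event $F=\{R(P\cup S)<k\}$, and therefore
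$$\Pr[F]=\E[\one_F\,M].$$

If $C>b$, then~\eqref{eq:out} gives $M\le e^{w(B\setminus S)}\le e^{0.8+\delta}$.

Suppose $C\le b$. The phase is not final, so $c(V)>\kappa\lambda/\rho>b$. Thus $A\ne V$, which implies $R(A)\ge k$. On $F$, integrality of the rewards gives $R(A\setminus(P\cup S))\ge R(S\setminus A)+1$. Hence
$$\one_F\,M\ \le\ \exp\big(w(A\setminus S)-\theta-\theta R(S\setminus A)\big).$$
Condition on the entire run of the optimal policy. The rewards in $S\setminus A$ have not been observed, so they are independent and have their original distributions. The conditional expectation of the right side is therefore
$$\exp\big(w(A\setminus S)-\theta-w(S\setminus A)\big)=\exp\big(w(A)-w(S)-\theta\big)\le e^{C/\lambda-2+\delta},$$
by~\eqref{eq:in} and $c(A)\le C$. Adding the two cases proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The length bound is part of Lemma~\ref{lem:phase}, and holds by definition in the final phase. We have
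\begin{equation}\label{eq:num}
e^{-1.9+\delta}\le0.15,\qquad e^{-1.2+\delta}\le0.304,\qquad e^{0.8+\delta}\le2.23.
\end{equation}
Since $g$ is increasing and convex on $[0,0.8]$, it follows that $g\le0.15+h$. Apply Lemma~\ref{lem:tilt} and average over the outcomes with $R(P)<k$, which have total probability $u_{i-1}$.
\end{proof}

Finite precision suffices in this algorithm. Computing each weight to within $\delta/n$ replaces $\delta$ by $3\delta$ in Lemma~\ref{lem:phase}, and~\eqref{eq:num} still holds. Since $h$ is non-decreasing, rounding $\lambda_0$ up by a factor of at most $1+\delta$ loses at most that factor in the ratio.

\subsection{Stochastic Knapsack Cover Algorithm}
We now prove the upper bound in Theorem~\ref{thm:kc}. Item $v$ has cost $c_v$. Our list will not depend on $k$, and the analysis does not use $R_v\le k$. So we may list the items of cost zero first and condition on their rewards. Items whose reward is always zero go last, where they are paid for only on outcomes in which every policy pays for them. Hence we assume $k\ge1$, and $c_v>0$ and $\Pr[R_v>0]>0$ for every $v\in V$.

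For $\lambda>0$, define the \emph{price} of item $v$ and its \emph{payment} for a reward $x$ by
$$p_v(\lambda)=\sup\{p\ge0:\ \E[\min\{pR_v,\lambda\}]\le c_v\},\qquad z_v(\lambda,x)=\min\{p_v(\lambda)\,x,\ \lambda\},$$
with the convention $\infty\cdot0=0$. Prices are non-increasing in $\lambda$. Also $\E[z_v(\lambda,R_v)]\le c_v$, with equality if the price is finite. Replacing a cost by a random payment with the same mean is in the spirit of the analysis of Pandora's box in~\cite{W79,KWW16}.

\begin{algorithm}[ht]
\caption{Non-adaptive stochastic knapsack cover}\label{alg:kc}
\begin{algorithmic}[1]
\STATE set $a=1+\sqrt2$, and draw independent exponential variables $T_v$ with means $c_v$.
\STATE increase a clock $\lambda$ continuously from $0$. At each moment, process the unlisted item of smallest finite price $p_v(\lambda)$ at rate $a$, breaking ties by index. If there is no such item, stay idle.
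\STATE when $v$ has received $T_v$ units of processing, append it to the list and set $\lambda_v=\lambda$.
\end{algorithmic}
\end{algorithm}

The price $p_v$ is finite exactly for $\lambda>c_v/\Pr[R_v>0]$. On that range it is piecewise linear, with at most one piece per support point of $R_v$. So Algorithm~\ref{alg:kc} lists every item, using polynomially many arithmetic operations on the input and the samples $T_v$.

Number the items in list order. Almost surely $p_i(\lambda_i)$ is finite and at most $p_j(\lambda_i)$ for all $j>i$. Let $m$ be the last item that the policy takes, $N=\sum_{i\le m}c_i$ its cost, and $Z_i=z_i(\lambda_i,R_i)$. Given the samples $T_v$, the event $i\le m$ is independent of $R_i$. Therefore
\begin{equation}\label{eq:wald}
\ALG:=\E[N]=\E\Big[\sum_{i\le m}Z_i\Big].
\end{equation}

Given the rewards, a \emph{cover} is a real vector $y$ with $0\le y_v\le R_v$ and $\sum_vy_v\ge k$. Let
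$$\Lambda=\inf\Big\{\lambda>0:\ \text{some cover }y\text{ has }\sum_vp_v(\lambda)y_v\le\lambda\Big\}.$$
Then $\Lambda$ is positive and non-increasing in each reward, and every $\lambda>\Lambda$ admits such a cover. It is finite exactly on the event $G=\{R(V)\ge k\}$. Fix $\epsilon\in(0,1)$ and let $L=(1+\epsilon)\Lambda$. We use three lemmas.

\begin{lemma}\label{lem:pay}
Let $K\in(0,\infty]$ be a function of the rewards that is non-increasing in $R_v$. Then
$$\E\big[\one[v\in A,\ K<\infty]\cdot z_v(K,R_v)\big]\le c_v\Pr[v\in A].$$
Consequently $\E[\Lambda\one_G]\le\OPT$.
\end{lemma}

\begin{lemma}\label{lem:exch}
Almost surely,
$$\sum_{i\le m}Z_i\ \le\ \sum_{v\in A}z_v(\min\{L,\lambda_v\},R_v)+\sum_{v\notin A}Z_v\one[\lambda_v<L]+\lambda_m\one_G.$$
\end{lemma}

\begin{lemma}\label{lem:clock}
Fix rewards in $G$. With expectations over the samples $T_v$,
$$\E\Big[\lambda_m+\sum_{v:\lambda_v<L}c_v\Big]\ \le\ aL+\E[N]/a.$$
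\end{lemma}

To finish the analysis, take expectations in Lemma~\ref{lem:exch}. The first sum contributes at most $\OPT$, by Lemma~\ref{lem:pay} applied with the samples fixed. For a term of the second sum, fix the samples and all rewards except $R_v$. This determines whether $v\in A$, since a policy decides to take $v$ before seeing $R_v$. As $Z_v$ is non-decreasing and $\one[\lambda_v<L]$ is non-increasing in $R_v$, they are negatively correlated. So the term contributes at most $c_v\Pr[v\notin A,\ \lambda_v<L]$. This is at most $c_v\Pr[G,\ \lambda_v<L]$, because $A=V$ outside $G$. Using~\eqref{eq:wald} and Lemmas~\ref{lem:clock} and~\ref{lem:pay},
$$\ALG\ \le\ \OPT+a(1+\epsilon)\OPT+\ALG/a.$$
Letting $\epsilon\to0$ gives $\ALG\le\frac{a(a+1)}{a-1}\OPT=(3+2\sqrt2)\OPT$.

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
Fix the other rewards, which determines whether $v\in A$. Write $K(x)$ for the value of $K$ when $R_v=x$. We may replace the infinite values of $K$ by a number larger than all its finite values. It suffices to find a single $\mu$ with
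$$z_v(K(x),x)\le z_v(\mu,x)\qquad\text{for all $x>0$ in the support of }R_v,$$
since $\E[z_v(\mu,R_v)]\le c_v$.

Call $x$ \emph{capped} if $p_v(K(x))x\ge K(x)$. Every support point above a capped one is capped. Let $x_1$ be the largest uncapped point and $x_2$ the smallest capped point, and put $q=p_v(K(x_1))$ and $H=K(x_2)$. Then $z_v(K(x),x)$ is at most $qx$ for $x\le x_1$, and at most $H$ for $x\ge x_2$. If $x_2$ does not exist, take $\mu=K(x_1)$. If $x_1$ does not exist, take $\mu=H$. Otherwise there are two cases.
\begin{itemize}
\item If $qx_2\ge H$, take $\mu=K(x_1)\ge H$. Then $z_v(\mu,x)=qx$ for $x\le x_1$, and $z_v(\mu,x)\ge H$ for $x\ge x_2$.
\item If $qx_2<H$, take $\mu=H$, so that $p_v(\mu)\ge q$. Then $z_v(\mu,x)\ge qx$ for $x\le x_1$, and $z_v(\mu,x)=H$ for $x\ge x_2$.
\end{itemize}

For the consequence, let $K=(1-\epsilon)\Lambda$. On $G$, the rewards of $A$ form a cover, so $\sum_{v\in A}p_v(K)R_v>K$. This implies $\sum_{v\in A}z_v(K,R_v)\ge K$. Summing the first statement over $v$ gives $(1-\epsilon)\E[\Lambda\one_G]\le\OPT$ for every $\epsilon\in(0,1)$.
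\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exch}]
Each $Z_i$ with $\lambda_i<L$ appears in one of the two sums on the right. This settles the case $L=\infty$, so assume $G$. We have $Z_m\le\lambda_m$. It remains to show, for $W=\{i<m:\lambda_i\ge L\}$, that
\begin{equation}\label{eq:window}
\sum_{i\in W}Z_i\ \le\sum_{v\in A:\,\lambda_v\ge L}z_v(L,R_v).
\end{equation}
Assume $W\ne\emptyset$ and let $q=\max_{i\in W}p_i(\lambda_i)$. Every $j\ge m$ has $\lambda_j\ge L$, and also $p_j(L)\ge q$ by the choice of smallest price.

Let $y$ be any cover. Since $\sum_{i<m}R_i<k$, we have $\sum_{i\in W}(R_i-y_i)\le\sum_{j\ge m}y_j$. Hence
$$\sum_{i\in W}Z_i\ \le\ \sum_{i\in W}p_i(\lambda_i)R_i\ \le\ \sum_{i\in W}p_i(L)y_i+q\sum_{j\ge m}y_j\ \le\sum_{v:\,\lambda_v\ge L}p_v(L)y_v.$$
Apply this to a cover with $\sum_vp_v(L)y_v\le L$, which exists as $L>\Lambda$, and to the cover formed by the rewards of $A$. We obtain
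$$\sum_{i\in W}Z_i\ \le\ \min\Big\{L,\sum_{v\in A:\,\lambda_v\ge L}p_v(L)R_v\Big\}.$$
Since $x\mapsto\min\{L,x\}$ is subadditive, \eqref{eq:window} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Let $I(\lambda)$ be the idle time up to $\lambda$, and let $\sigma$ be either $L$ or $\lambda_m$. Fix all samples except $T_v$. Let $D\in[0,\infty]$ be the processing that $v$ receives up to time $\sigma$ in the run with $T_v=\infty$, where $\lambda_m=\infty$ if that run never meets the target. In the true run, $v$ receives $\min\{T_v,D\}$ units by time $\sigma$, and almost surely it is listed by then if and only if $T_v\le D$. For an exponential variable, $\E[\min\{T_v,D\}]=c_v\Pr[T_v\le D]$. Summing over $v$,
$$\E\Big[\sum_{v:\,\lambda_v\le\sigma}c_v\Big]=a\,\E[\sigma-I(\sigma)].$$
By the two choices of $\sigma$, the left side of the lemma is at most
$$\E[N]/a+\E[I(\lambda_m)]+aL-a\,\E[I(L)].$$
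If $L\le\lambda<\lambda_m$, some cover has finite total price at $\lambda$, while the listed items do not meet the target. So some unlisted item has finite price and the algorithm is not idle. Thus $I(\lambda_m)\le I(L)$, and the lemma follows from $a\ge1$.
\end{proof}

\subsection{Monotone Instances}
Here we prove the upper bound in Theorem~\ref{thm:mono}. The last step is the histogram argument of Feige, Lov\'asz and Tetali~\cite{FLT04} for min-sum set cover. What has to be added is a lower bound that holds for adaptive policies.

Subtracting an independent non-negative integer variable preserves the property that a mass function is non-increasing on the positive integers. So we may merge the items of cost zero into the depot. Build the list greedily as follows. After items $1,\ldots,i-1$ have been chosen, let
$$X_i=X-R_1-\cdots-R_{i-1},\qquad F_i(x)=\Pr[1\le X_i\le x],\qquad u_i=\Pr[X_i\ge1].$$
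By the same property, $F_i$ is concave, and hence subadditive, on $\mathbb Z_{\ge0}$. Item $i$ is a remaining item $v$ that maximizes $\E[F_i(R_v)]/c_v$. Call the maximum $\beta_i$, so that $u_i-u_{i+1}=\beta_ic_i$.

We may assume $u_1>0$. Let $s$ be the last index with $u_s>0$. For $i\le s$ we have $F_i(1)>0$, and some remaining item can have positive reward, so $\beta_i>0$. Define $\Gamma=\max_{i\le s}F_i(X_i)/\beta_i$.

\begin{lemma}\label{lem:gamma}
$\E[\Gamma]\le\OPT$.
\end{lemma}
\begin{proof}
For an item $j$, let $i(j)$ be the first maximizer of $F_i(X_i)/\beta_i$ over $i\le\min\{j,s\}$, and put $Y_j=F_{i(j)}(R_j)/\beta_{i(j)}$. Neither $i(j)$ nor the event $j\in A$ depends on $R_j$. The greedy rule therefore gives $\E[\sum_{j\in A}Y_j]\le\OPT$.

Let $t=i(s)$. Then $i(j)=t$ for all $j\ge t$. The set $A$ meets the target, so $\sum_{j\in A,\,j\ge t}R_j\ge X_t$. By subadditivity, $\sum_{j\in A}Y_j\ge F_t(X_t)/\beta_t=\Gamma$.
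\end{proof}

Let $Q(y)=\sup\{x:\Pr[\Gamma\ge x]\ge y\}$. This function is non-increasing, and its integral over $(0,1]$ is $\E[\Gamma]$. We have $F_i(X_i)\ge u_i/2$ with probability at least $u_i/2$, so $u_i/\beta_i\le2Q(u_i/2)$. The expected cost of the list is thus
$$\sum_{i\le s}c_iu_i=\sum_{i\le s}(u_i-u_{i+1})\frac{u_i}{\beta_i}\ \le\ 2\int_0^1Q(u/2)\,du\ \le\ 4\,\E[\Gamma]\ \le\ 4\cdot\OPT.$$

\section{Lower Bounds on Adaptivity Gap}
We now prove the lower bounds in all three theorems. As in~\cite{ENS17}, one free random reward determines the scale of the remaining demand. The other rewards are deterministic in that construction, and our gain comes from making them random.

The metric is a tree made of $\ell$ subtrees, called \emph{levels}, that share only the depot. A vertex of level $j$ has reward either $B^j$, which we call a \emph{hit}, or zero. Here $B=\ell\,|V|$ and $k=B^\ell$. Draw $T\in\{1,\ldots,\ell\}$ with $\Pr[T\ge j]=1/j$, then draw $X$ uniformly from $\{1,\ldots,B^T\}$, and set $R_r=k-X$. Define the increasing function
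$$f(p)=\frac{1-\sqrt{1-p}}{1+\sqrt{1-p}},\qquad\text{which satisfies}\quad p\,f(p)=\big(1-\sqrt{1-p}\big)^2.$$

\begin{lemma}\label{lem:lb}
Suppose that each level $j$ contains a sure hit and has the following properties.
\begin{enumerate}
\item[(i)] Every subset $S$ of the level that contains a hit with probability $p$ has $c(S)\ge(j+1)f(p)$.
\item[(ii)] Visiting the level in a suitable order until the first hit, and then returning to $r$, has expected length at most $\zeta(j+1)+1$.
\end{enumerate}
Then the best non-adaptive cost is at least $\ln(\ell+1)-2$, and $\OPT\le\zeta(\ln\ell+2)+1$.
\end{lemma}
\begin{proof}
An adaptive policy reads $X$ and searches the lowest level $j$ with $B^j\ge X$. As $j\le T$ and $\E[T]\le\ln\ell+1$, property (ii) gives the bound on $\OPT$.

Now fix a set $S$. Let $p_j$ be the probability that it contains a hit of level $j$. Let $J_j$ be the highest level, among $1,\ldots,j$, in which it has a hit, or zero if there is none. Put
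$$a_j=\E\Big[\frac1{J_j+1}\Big],\qquad t_j=1+\sum_{i\le j}(i+1)f(p_i).$$
Then $a_0=t_0=1$ and $a_j=(1-p_j)a_{j-1}+p_j/(j+1)$. By Cauchy--Schwarz and induction,
$$\sqrt{a_jt_j}\ \ge\ \sqrt{(1-p_j)a_{j-1}t_{j-1}}+\sqrt{p_jf(p_j)}\ \ge\ 1.$$
Tour lengths add over levels, so (i) gives $t_\ell\le1+c(S)$. Hence $a_\ell\ge1/(1+c(S))$.

The set $S$ together with the depot misses the target if $J_\ell<T$ and $X>|V|B^{T-1}$. The first event has probability at least $a_\ell-1/\ell$, and the second fails with probability $1/\ell$. So the target is missed with probability at least $1/(1+c(S))-2/\ell$.

Given any list and any $t\ge0$, apply this to the longest prefix whose closed tour has length at most $t$. The policy's tour is longer than $t$ with probability at least $1/(1+t)-2/\ell$. Integrating over $t\in[0,\ell]$ completes the proof.
\end{proof}

If such levels exist for every $\ell$ with the same $\zeta$, the adaptivity gap is at least $1/\zeta$. We give two constructions, in which $M$ is large in terms of $\ell$.

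\medskip\noindent
{\sc Stars.} Level $j$ has $M$ items with cost $1/4$ and hit probability $1/(j+2)$, and one sure hit with cost $j+1$. Property (i) holds for sets containing the sure hit, as $f(1)=1$. For a set of $t$ cheap items,
$$f(p)=\tanh\Big(-\frac14\ln(1-p)\Big)\le-\frac14\ln(1-p)=\frac t4\ln\frac{j+2}{j+1}\le\frac t{4(j+1)},$$
so (i) holds again. Taking the cheap items first costs at most $(j+2)/4+(j+1)(1-\frac1{j+2})^M$ in expectation. This gives (ii) with $\zeta=1/4$. The instance is monotone, since level $\ell$ has a sure hit and $X$ is a mixture of uniform distributions on initial segments. This proves the lower bound of $4$ in Theorems~\ref{thm:kc} and~\ref{thm:mono}.

\medskip\noindent
{\sc Paths.} Level $j$ is a path of $M$ vertices. The $i$-th is at distance $(j+1)f(i/M)/2$ from $r$ and has hit probability $1/(M-i+1)$. The position of the first hit is then uniform on $\{1,\ldots,M\}$. A set whose farthest vertex is the $i$-th has $p\le i/M$ and tour length $(j+1)f(i/M)$, which gives (i). Walking outwards to the first hit and back has expected length
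$$\frac{j+1}M\sum_{i=1}^Mf(i/M)\ \le\ (j+1)\Big(\int_0^1f(p)\,dp+\frac1M\Big).$$
So (ii) holds with
$$\zeta=\int_0^1f(p)\,dp=\int_0^1\frac{2s(1-s)}{1+s}\,ds=3-4\ln2.$$
This proves the lower bound in Theorem~\ref{thm:tsp}.

\section{Conclusion}
We have determined the adaptivity gap exactly only for monotone instances. We conjecture that it equals $4$ for all instances of stochastic knapsack cover, where our bounds leave the interval $[4,\,3+2\sqrt2]$. The obstacle to extending Lemma~\ref{lem:gamma} is that the distribution function of the remaining demand need not be subadditive. For stochastic $k$-TSP the gap is strictly larger than $4$, already on trees, and its value between $4.39$ and $40$ remains open.

\end{document}
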